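\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{open}[theorem]{Open Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lex}{\mathrm{lex}}

\title{Hall sets and comma-free codes of even length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every odd $n$, Eastman and Scholtz constructed comma-free codes that contain a conjugate of each primitive word of length $n$. Both codes consist of the words of length $n$ in a Hall set. We prove that this cannot happen in large even length: there is an absolute constant $n_0$ such that, for every even $n\ge n_0$ and every alphabet with at least two letters, the words of length $n$ in a Hall set never form a comma-free code. More generally, in a comma-free code of such a length that meets all primitive conjugacy classes, every letter begins some codeword and ends some codeword. We also characterize the prefixes of Nyldon words and answer two questions of Charlier, Philibert and Stipulanti about them.
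\end{abstract}

\section{Introduction}

A set of words of length $n$ is a comma-free code if none of its words can be read across the junction of two of them. Such a code contains only primitive words, and at most one word of each conjugacy class. We call it \emph{perfect} if it meets every primitive conjugacy class of length $n$. Golomb, Gordon and Welch~\cite{GGW} conjectured that perfect comma-free codes exist in every odd length and over every finite alphabet. Eastman~\cite{Eastman} proved this, and Scholtz~\cite{Scholtz} found a second construction. The codes of Scholtz are the words of a given odd length in a Hall set~\cite{BPR,Reutenauer}, and Perrin and Reutenauer~\cite{PR} showed that the same is true of the codes of Eastman.

Even lengths are much less understood. The classical obstructions~\cite{GGW,Jiggs,TGG} rule out perfect codes when the alphabet is large compared with the length. They give no information on a fixed alphabet as the length grows, and none at all on the binary alphabet, for which perfect codes exist in all even lengths up to $10$; see~\cite{Niho}.

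Hall sets are the natural candidates here too, since each of them meets every primitive conjugacy class exactly once. In their study of the Nyldon words, Charlier, Philibert and Stipulanti~\cite{CPS} proved that these words form a Hall set and determined the lengths in which they are comma-free. The binary Nyldon words of length $6$ turn out to be comma-free, whereas the binary Lyndon words of length $6$ are not. One may therefore ask whether a better Hall set, possibly chosen anew for each length, could extend the theorem of Eastman to even lengths, at least over two letters. We show that the answer is negative.

\begin{theorem}
\label{thm:hall}
There is an integer $n_0$ such that, for every even $n\ge n_0$, every finite alphabet $A$ with at least two letters and every left or right Hall set $F$ over $A$, the set $F\cap A^n$ is not a comma-free code.
\end{theorem}

The obstruction is not specific to Hall sets. It applies, for instance, to any binary code whose words all have the same first letter.

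\begin{theorem}
\label{thm:letters}
There is an integer $n_0$ with the following property. If $n\ge n_0$ is even and $X$ is a perfect comma-free code of length $n$ over a finite alphabet $A$ with at least two letters, then each letter of $A$ is the first letter of some word of $X$ and the last letter of some word of $X$.
\end{theorem}

Both statements fail in odd length. As in~\cite{GGW,Jiggs,TGG}, the parity is exploited through words that are almost squares, and one of our steps (Lemma~\ref{lem:straight}) is the overlap of half-words used in those papers. There, the two halves differ by a letter, so that many letters are needed. Here they differ by the positions of a few ${\tt 1}$'s. A code can then avoid the overlap of half-words by starting its words where the two halves differ, and our task is to show that it cannot do so consistently. We do not decide whether perfect binary comma-free codes of large even length exist when no restriction is put on their first and last letters.

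This paper is arranged as follows. After the preliminaries of Section~\ref{sec:prelim}, we express comma-freeness in terms of circular words in Section~\ref{sec:cuts}. In Section~\ref{sec:config}, we introduce the words that serve as tests, and in Section~\ref{sec:early} we derive a contradiction from them. Theorems~\ref{thm:hall} and~\ref{thm:letters} are deduced in Section~\ref{sec:proofs}. Section~\ref{sec:prefixes} can be read independently. It treats the two problems of~\cite{CPS} on prefixes of Nyldon words, which were left open by the subsequent work of Garg~\cite{Garg}.

\section{Preliminaries}
\label{sec:prelim}

The letter $A$ denotes a finite alphabet with at least two elements. We write $A^n$ (resp., $A^{\le n}$) for the set of words of length $n$ (resp., at most $n$), and $\varepsilon$ for the empty word. The words $uv$ and $vu$ are \emph{conjugate}. A nonempty word is \emph{primitive} if it is not of the form $u^k$ with $k\ge2$.

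\begin{definition}
A set $X\subseteq A^n$ is a \emph{comma-free code} if there are no $x,y,z\in X$ and nonempty words $u,v$ such that $xy=uzv$.
\end{definition}

A set $F$ of nonempty words with a total order $\prec$ is a \emph{complete factorization} of $A^*$ if every word can be written in exactly one way as $f_1\cdots f_k$ with $f_i\in F$ and $f_1\succeq\cdots\succeq f_k$.

\begin{definition}
\label{def:lazard}
A totally ordered set $F$ of nonempty words is a \emph{left} (resp., \emph{right}) \emph{Lazard set} if the following holds for each $n\ge1$. List $F\cap A^{\le n}$ in increasing (resp., decreasing) order as $u_1,\ldots,u_k$, and put $Y_1=A$ and $Y_{i+1}=u_i^*(Y_i\setminus\{u_i\})$ (resp., $Y_{i+1}=(Y_i\setminus\{u_i\})u_i^*$). Then $u_i\in Y_i$ for all $i\le k$, and $Y_{k+1}\cap A^{\le n}$ is empty.
\end{definition}

Left and right Hall sets of words are the same as left and right Lazard sets~\cite{Viennot,Reutenauer}, so we take Definition~\ref{def:lazard} as their definition. We need two classical results.

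\begin{theorem}[\cite{Viennot,Schutzenberger}]
\label{thm:classical}
Every left or right Lazard set is a complete factorization for the same order. Every complete factorization consists of primitive words and contains exactly one conjugate of each primitive word.
\end{theorem}

\begin{theorem}[Ramsey~\cite{Ramsey}]
\label{thm:ramsey}
For all positive integers $k,c,N$, there is an integer $R$ such that, whenever the $k$-element subsets of a set of size at least $R$ are colored with $c$ colors, some subset of size $N$ has all its $k$-element subsets of the same color.
\end{theorem}

\section{Cutting circular words}
\label{sec:cuts}

Sections~\ref{sec:cuts} to~\ref{sec:early} are devoted to the proof of the following binary statement.

\begin{proposition}
\label{prop:binary}
There is an integer $n_0$ such that, for even $n\ge n_0$, no comma-free code $X\subseteq{\tt 1}\{{\tt 0},{\tt 1}\}^{n-1}$ contains a conjugate of every primitive binary word of length $n$ with at most $14$ occurrences of ${\tt 1}$.
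\end{proposition}

Until the end of Section~\ref{sec:early}, we let $n=2m$ and we assume that $X$ is such a code.

We view $\Z/n\Z$ as a circle. The \emph{antipode} of a position $p$ is $p^*=p+m$. For distinct positions $p$ and $q$, the \emph{arc} $[p,q)$ consists of $p,p+1,\ldots,q-1$. Thus $[p,q)$ and $[q,p)$ partition the circle. A subset $S$ of the circle stands for the circular word having a ${\tt 1}$ at the positions in $S$ and a ${\tt 0}$ elsewhere. We call the elements of $S$ its \emph{points}, and we write $S[p]$ for the word of length $n$ obtained by reading this circular word from the position $p$.

We say that $S$ is \emph{admissible} if it has at most $14$ points and $S[0]$ is primitive. In this case, $S[p]\in X$ for some position $p$. There is only one such position, because for $q\ne p$ the word $S[q]$ occurs across the junction of $S[p]S[p]$. We call it the \emph{cut} of $S$ and denote it by $c(S)$. Since the words of $X$ begin with ${\tt 1}$, and since translating a set translates its cut, we have
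\begin{equation}
\label{eq:cut}
c(S)\in S\qquad\text{and}\qquad c(S+m)=c(S)+m.
\end{equation}

\begin{lemma}
\label{lem:splice}
Let $p,q$ be distinct positions and let $S_1,S_2,T$ be admissible sets. Suppose that $T$ coincides with $S_1$ on $[q,p)$ and with $S_2$ on $[p,q)$. If $c(S_1)=c(S_2)=q$, then $c(T)\ne p$.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be the words read in $T$ along $[p,q)$ and $[q,p)$ respectively. Then $\alpha$ is a nonempty proper suffix of $S_2[q]$ and $\beta$ is a nonempty proper prefix of $S_1[q]$. Hence $T[p]=\alpha\beta$ occurs across the junction of $S_2[q]S_1[q]$. As both factors of this product belong to $X$, the word $T[p]$ does not.
\end{proof}

\section{Configurations}
\label{sec:config}

Our test words are obtained from a square with few ${\tt 1}$'s by displacing some of these ${\tt 1}$'s.

\begin{definition}
\label{def:config}
Let $1\le r\le7$. An \emph{$r$-configuration} is a sequence $\big((a_1,b_1),\ldots,(a_r,b_r)\big)$ of pairs of integers in $[0,m/3)$ such that
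\[
\max\{a_i,b_i\}<\min\{a_{i+1},b_{i+1}\}\qquad\text{for }1\le i<r,
\]
and such that $a_i\ne b_i$ for at least one $i$. We identify it with the subset
\[
\{a_1,\ldots,a_r\}\cup\{b_1+m,\ldots,b_r+m\}
\]
of the circle. The pair $(a_i,b_i)$ is the $i$th \emph{column}. Its \emph{upper point} is $a_i$ and its \emph{lower point} is $b_i+m$, and the \emph{coordinates} of these points are $a_i$ and $b_i$ respectively. The column is \emph{straight} if $a_i=b_i$, and \emph{slanted} otherwise. In a slanted column, the point with the smaller coordinate is the \emph{early point} and the other one is the \emph{late point}. The \emph{type} of the configuration is the sequence of the signs of $b_1-a_1,\ldots,b_r-a_r$, taken in $\{-,0,+\}$.
\end{definition}

We abbreviate a straight column $(d,d)$ by $\overline d$. Note that the translation by $m$ exchanges upper and lower points, and maps early points to early points.

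\begin{example}
Let $m=16$ and $S=\big(\overline0,(2,3),\overline5\big)$. The two halves of $S[0]$, written one above the other, are
\[
\begin{array}{c}
{\tt 1010010000000000}\\
{\tt 1001010000000000}
\end{array}
\]
The type of $S$ is $(0,+,0)$. The early point of the slanted column is the position $2$ and its late point is the position $19$.
\end{example}

\begin{lemma}
Every configuration is admissible.
\end{lemma}

\begin{proof}
An $r$-configuration $S$ has $2r\le14$ points. Suppose that $S+d=S$ for a proper divisor $d$ of $n$. Then consecutive points of $S$ are at distance at most $d$. The consecutive points $a_r$ and $b_1+m$ are at distance greater than $2m/3=n/3$, so $d=m$. But $S+m=S$ means that $a_i=b_i$ for all $i$, which is excluded.
\end{proof}

By~\eqref{eq:cut}, the cut of an $r$-configuration is one of its $2r$ points. It is therefore described by the index of a column together with one of the words ``upper'' and ``lower''. We call this information the \emph{place} of the cut.

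\begin{lemma}
\label{lem:ramsey}
If $m$ exceeds some absolute constant, then there is a set $H$ of $28$ integers in $[0,m/3)$ such that, among the configurations whose coordinates all lie in $H$, the place of the cut depends only on the type.
\end{lemma}

\begin{proof}
Consider a type with $r$ entries, $s$ of which are nonzero. Each set of $r+s$ integers in $[0,m/3)$ is the set of coordinates of exactly one configuration of this type. We color it by the place of the cut of that configuration, which requires at most $14$ colors. There are finitely many types, and they do not depend on $m$ or on $X$. It remains to apply Theorem~\ref{thm:ramsey} to each type in turn.
\end{proof}

From now on, we assume that $m$ is large enough for Lemma~\ref{lem:ramsey} to apply, and \emph{all configurations have their coordinates in $H$}.

\begin{lemma}
\label{lem:straight}
The cut of a configuration belongs to a slanted column.
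\end{lemma}

\begin{proof}
Suppose that the cut of $S=\big((a_1,b_1),\ldots,(a_r,b_r)\big)$ belongs to the $j$th column and that this column is straight. Replacing $S$ with $S+m$ if necessary, we may assume that the cut is the upper point.

Split $H$ into seven consecutive blocks of four elements. For each $i\le r$, choose a sequence $x_i^1,x_i^2,x_i^3,x_i^4$ in the $i$th block, either constant or strictly monotone, so that for $t\in\{1,2,3\}$ the difference $x_i^{t+1}-x_i^t$ has the sign of $b_i-a_i$ if $i\ge j$, and the sign of $a_i-b_i$ if $i<j$. In particular, the sequence for $i=j$ is constant; let $p$ be its value.

For $t\in\{1,2,3\}$, let $S_t$ be the configuration whose $i$th column is $(x_i^t,x_i^{t+1})$ if $i\ge j$, and $(x_i^{t+1},x_i^t)$ if $i<j$. It has the same type as $S$, hence $c(S_t)=p$. For $t\in\{1,2,3,4\}$, put
\[
G_t=\{x_i^t\colon i\ge j\}\cup\{x_i^t+m\colon i<j\}.
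\]
This is a subset of the arc $[p,p^*)$, along which it defines a word $\gamma_t$ of length $m$. Since $S_t=G_t\cup(G_{t+1}+m)$, we have $S_t[p]=\gamma_t\gamma_{t+1}$. Therefore $\gamma_1\gamma_2$, $\gamma_2\gamma_3$ and $\gamma_3\gamma_4$ all belong to $X$. The second of these words occurs across the junction of the other two, which is a contradiction.
\end{proof}

\section{Early and late cuts}
\label{sec:early}

Let $1\le i\le r\le7$ and consider the $r$-configurations in which only the $i$th column is slanted. By Lemma~\ref{lem:straight}, their cuts lie in that column. These configurations fall into two types, which are exchanged by the translation by $m$. It follows from~\eqref{eq:cut} and Lemma~\ref{lem:ramsey} that either all of them are cut at the early point, or all of them are cut at the late point. Accordingly, we say that the pair $(r,i)$ is \emph{early} or \emph{late}.

We first show that early pairs are scarce, and then that they are frequent.

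\begin{lemma}
\label{lem:few}
For each $r\le7$, there are at most two indices $i$ such that $(r,i)$ is early.
\end{lemma}

\begin{proof}
Suppose that $(r,i)$, $(r,j)$ and $(r,\ell)$ are early, with $i<j<\ell$. Choose an $r$-configuration $T$ in which
\[
a_i<b_i,\qquad a_j>b_j,\qquad a_\ell<b_\ell,
\]
and all other columns are straight. The early and late points of its slanted columns are
\[
e_1=a_i,\quad f_1=b_i+m;\qquad e_2=a_\ell,\quad f_2=b_\ell+m;\qquad e_3=b_j+m,\quad f_3=a_j.
\]
These six points and their antipodes are distinct, and they appear around the circle in the order
\begin{equation}
\label{eq:order}
e_1,\ f_1^*,\ e_3^*,\ f_3,\qquad
e_2,\ f_2^*,\ e_1^*,\ f_1,\qquad
e_3,\ f_3^*,\ e_2^*,\ f_2.
\end{equation}

We straighten the columns $\{e_2,f_2\}$ and $\{e_3,f_3\}$ in two different ways:
\[
S_1=\big(T\setminus\{e_3,f_2\}\big)\cup\{f_3^*,e_2^*\},\qquad
S_2=\big(T\setminus\{f_3,e_2\}\big)\cup\{e_3^*,f_2^*\}.
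\]
Both sets are $r$-configurations whose only slanted column is $\{e_1,f_1\}$. By assumption, we get $c(S_1)=c(S_2)=e_1$. We read from~\eqref{eq:order} that $S_1$ differs from $T$ only within the arc $[e_3,e_1)$, and that $S_2$ differs from $T$ only within the arc $[e_1,f_1)$. Hence, for both $p=f_1$ and $p=e_3$, the set $T$ coincides with $S_1$ on $[e_1,p)$ and with $S_2$ on $[p,e_1)$. Lemma~\ref{lem:splice} gives $c(T)\notin\{f_1,e_3\}$.

The circular order~\eqref{eq:order} is preserved by the cyclic permutation $1\mapsto2\mapsto3\mapsto1$ of the subscripts. So the same argument gives $c(T)\notin\{f_2,e_1\}$ and $c(T)\notin\{f_3,e_2\}$. Thus the cut of $T$ lies in none of its slanted columns, contrary to Lemma~\ref{lem:straight}.
\end{proof}

The next lemma compares configurations with different numbers of points.

\begin{lemma}
\label{lem:many}
Let $1\le i\le5$. If $(5,i)$ is late, then $(6,i+1)$ is early.
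\end{lemma}

\begin{proof}
Choose nine elements
\[
d_1<\cdots<d_i<s^-<s<s^+<t<d_{i+1}<\cdots<d_5
\]
of $H$. Put $s'=s^+$ if $(7,i+1)$ is early, and $s'=s^-$ if it is late. Consider the configurations
\begin{align*}
T&=\big(\overline{d_1},\ldots,\overline{d_i},\ (s,t),\ \overline{d_{i+1}},\ldots,\overline{d_5}\big),\\
S_1&=\big(\overline{d_1},\ldots,\overline{d_{i-1}},\ (s,d_i),\ \overline{d_{i+1}},\ldots,\overline{d_5}\big),\\
S_2&=\big(\overline{d_1},\ldots,\overline{d_i},\ (s,s'),\ \overline{t},\ \overline{d_{i+1}},\ldots,\overline{d_5}\big),
\end{align*}
which have $6$, $5$ and $7$ columns respectively. The position $s$ is the late point of the $i$th column of $S_1$, hence $c(S_1)=s$. The choice of $s'$ ensures that $c(S_2)=s$ as well.

Let $q=s$ and $p=t+m$. The arc $[q,p)$ contains the upper points with coordinate at least $s$ and the lower points with coordinate less than $t$. In both $T$ and $S_1$, these are
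\[
s,\ d_{i+1},\ldots,d_5,\qquad d_1+m,\ldots,d_i+m.
\]
The arc $[p,q)$ contains the lower points with coordinate at least $t$ and the upper points with coordinate less than $s$. In both $T$ and $S_2$, these are
\[
t+m,\ d_{i+1}+m,\ldots,d_5+m,\qquad d_1,\ldots,d_i.
\]
By Lemma~\ref{lem:splice}, we have $c(T)\ne p$. Since $p$ is the late point of the only slanted column of $T$, the pair $(6,i+1)$ is early.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:binary}]
Choose $n_0$ so that Lemma~\ref{lem:ramsey} applies whenever $2m\ge n_0$, and suppose that $X$ exists for some even $n\ge n_0$. By Lemma~\ref{lem:few}, at least three of the five pairs $(5,i)$ are late. By Lemma~\ref{lem:many}, at least three of the pairs $(6,i)$ are then early. This contradicts Lemma~\ref{lem:few}.
\end{proof}

\section{Perfect codes and complete factorizations}
\label{sec:proofs}

In this section, $n_0$ is the constant of Proposition~\ref{prop:binary}.

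\begin{proof}[Proof of Theorem~\ref{thm:letters}]
Suppose that no word of $X$ begins with the letter $a$, and let $b$ be another letter. The set $X\cap\{a,b\}^n$ is comma-free, it meets every primitive conjugacy class of $\{a,b\}^n$, and all its words begin with $b$. Renaming $a,b$ as ${\tt 0},{\tt 1}$, we contradict Proposition~\ref{prop:binary}. The assertion on last letters follows because the reversals of the words of $X$ also form a perfect comma-free code.
\end{proof}

\begin{corollary}
\label{cor:complete}
Let $n\ge n_0$ be even and let $F$ be a complete factorization of $A^*$. If the least or the greatest element of $F\cap A^{\le n}$ is a letter, then $F\cap A^n$ is not a comma-free code.
\end{corollary}

\begin{proof}
Suppose that the greatest element is the letter $a$, and let $w\in A^{n-1}$. Placing $a$ in front of the nonincreasing factorization of $w$, we get a nonincreasing factorization of $aw$ with at least two factors. Hence $aw\notin F$, that is, no word of $F\cap A^n$ begins with $a$. Similarly, if the least element is a letter, then no word of $F\cap A^n$ ends with it. If $F\cap A^n$ were comma-free, it would be perfect by Theorem~\ref{thm:classical}, and this would contradict Theorem~\ref{thm:letters}.
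\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hall}]
By Theorem~\ref{thm:classical}, the set $F$ is a complete factorization. The word $u_1$ of Definition~\ref{def:lazard} is the least or the greatest element of $F\cap A^{\le n}$, and it belongs to $Y_1=A$. So Corollary~\ref{cor:complete} applies.
\end{proof}

The binary Nyldon words of length $6$ are comma-free~\cite{CPS}, so Theorem~\ref{thm:hall} requires $n_0>6$. The value given by Ramsey's theorem is of course far larger.

\begin{open}
Find the largest even $n$ for which the words of length $n$ in some binary Hall set form a comma-free code.
\end{open}

\begin{remark}
The assumption on first letters enters the proof only through the relation $c(S)\in S$, which bounds the number of colors in Lemma~\ref{lem:ramsey}. A general code may cut a configuration anywhere in a run of ${\tt 0}$'s, and the number of possible cuts then grows with $n$. For this reason, our argument leaves the following question unanswered.
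\end{remark}

\begin{open}
Do perfect binary comma-free codes exist for infinitely many even lengths?
\end{open}

\section{Prefixes of Nyldon words}
\label{sec:prefixes}

We now give $A$ a total order and write $<_{\lex}$ for the lexicographic order, in which a word is greater than its proper prefixes. A nonempty word is \emph{Nyldon} if it is not a product $n_1\cdots n_k$ of $k\ge2$ Nyldon words with $n_1\le_{\lex}\cdots\le_{\lex}n_k$. A word is a \emph{forbidden prefix} if no Nyldon word begins with it.

The prefixes of Lyndon words were described by Duval~\cite{Duval}. Two problems of~\cite[Section~3]{CPS} concern the Nyldon counterpart of this description. The first asks for a characterization of the forbidden prefixes, and in particular whether they all belong to a certain explicit family. The second asks whether each prefix of a Nyldon word is a \emph{sesquipower} of a Nyldon word $x$, that is, a word $x^ky$ where $k\ge1$ and $y$ is a proper prefix of $x$.

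\subsection{A characterization}

For a word $w$ of length at least $2$, let $\rho(w)$ be its longest Nyldon proper suffix. We use the following results.

\begin{theorem}[{\cite[Sections~5, 6 and~8]{CPS}}]
\label{thm:cps}
\leavevmode
\begin{itemize}
\item[(i)] Every nonempty word has a unique nondecreasing factorization into Nyldon words, called its Nyldon factorization. The last factor is the longest Nyldon suffix of the word.
\item[(ii)] Let $|w|\ge2$ and $w=v\rho(w)$. Then $w$ is Nyldon if and only if $v$ is Nyldon and $\rho(w)<_{\lex}v$.
\item[(iii)] If $w$ is Nyldon and $|w|\ge2$, then $\rho(w)<_{\lex}w$.
\end{itemize}
\end{theorem}

When $w$ is Nyldon, the pair $(v,\rho(w))$ in (ii) is its \emph{standard factorization}. The next lemma is the usual recursive description of a Hall set~\cite{Reutenauer}, for which we include a short proof in the present case.

\begin{lemma}
\label{lem:hall}
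Let $v$ and $u$ be Nyldon words. The word $vu$ is Nyldon with standard factorization $(v,u)$ if and only if $u<_{\lex}v$ and either $v$ is a letter or $\rho(v)\le_{\lex}u$.
\end{lemma}

\begin{proof}
If $v$ is a letter, then $\rho(vu)=u$. Otherwise, let $v'$ be $v$ without its first letter. By Theorem~\ref{thm:cps}(i), the Nyldon factorizations of $v'$ and $v'u$ end with $\rho(v)$ and $\rho(vu)$ respectively. By uniqueness, the second one ends with $u$ if and only if $\rho(v)\le_{\lex}u$. In both cases, we conclude by Theorem~\ref{thm:cps}(ii).
\end{proof}

It turns out that a word which can be extended to a Nyldon word can always be extended by completing a square.

\begin{theorem}
\label{thm:prefixes}
A nonempty word $p$ is a prefix of a Nyldon word if and only if either $p$ is Nyldon, or $p=qus$ where $u$ and $quu$ are Nyldon and $s$ is a nonempty proper prefix of $u$.
\end{theorem}

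\begin{proof}
The condition is clearly sufficient. For the converse, call a Nyldon word a \emph{completion} of $p$ if it is equal to $p$ or to a word $quu$ as in the statement. We prove by induction on $|w|$ that every nonempty prefix $p$ of a Nyldon word $w$ has a completion $\hat w\le_{\lex}w$.

If $p=w$, we take $\hat w=w$. Otherwise, let $(v,z)$ be the standard factorization of $w$. If $p$ is a prefix of $v$, the induction hypothesis for $v$ suffices since $v<_{\lex}w$. So we may write $p=vp'$, where $p'$ is a nonempty prefix of $z$.

Suppose first that $|v|\ge2$ and that $p'$ is a prefix of $u=\rho(v)$. By Theorem~\ref{thm:cps}(iii) and Lemma~\ref{lem:hall}, the word $vu$ is Nyldon. Since $v$ ends with $u$, it is a completion of $p$. Lemma~\ref{lem:hall} applied to $(v,z)$ gives $u\le_{\lex}z$, whence $vu\le_{\lex}w$.

In the remaining case, the induction hypothesis provides a completion $\hat z$ of $p'$ such that $\hat z\le_{\lex}z<_{\lex}v$. If $|v|\ge2$, then $\rho(v)<_{\lex}p'$. Indeed, we would otherwise have $p'\le_{\lex}\rho(v)\le_{\lex}z$, and the prefix $p'$ of $z$ would also be a prefix of $\rho(v)$. Therefore either $v$ is a letter or $\rho(v)<_{\lex}\hat z$, and $v\hat z$ is Nyldon by Lemma~\ref{lem:hall}. It is a completion of $p$, and $v\hat z\le_{\lex}w$.
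\end{proof}

\begin{corollary}
Every nonempty prefix $p$ of a Nyldon word is a prefix of a Nyldon word of length less than $2|p|$. Moreover, one can decide in polynomial time whether a word is a forbidden prefix.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:prefixes} leaves at most $|p|^2$ candidates, all of length less than $2|p|$. Each of them can be tested in polynomial time by computing its Nyldon factorization~\cite[Section~7]{CPS}.
\end{proof}

\subsection{Two counterexamples}

We work with two letters ${\tt 0}<{\tt 1}$. The family of forbidden prefixes given in~\cite[Section~3]{CPS} consists of the words $p=p_1p_2p_3$ such that $p_1$ is Nyldon, $p_1\le_{\lex}p_2$ and, for every word $t$, the first Nyldon factor of $p_2p_3t$ has length at least $|p_2|$. For such a word $p$, the first Nyldon factor of $pt$ is $p_1$, whatever $t$ is.

\begin{proposition}
The word $p={\tt 1001100101}$ is a forbidden prefix that does not belong to this family.
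\end{proposition}

\begin{proof}
The Nyldon factorizations of $p$ and $p{\tt 0}$ are
\[
({\tt 1001100},{\tt 101})\qquad\text{and}\qquad({\tt 1001},{\tt 1001010}).
\]
Their first factors differ, so $p$ is not in the family. We also see that $p$ is not Nyldon.

Suppose that $p=qus$ as in Theorem~\ref{thm:prefixes}. The word $s$ occurs twice in $p$ while ${\tt 101}$ occurs only once, so $|s|\le2$. Binary Nyldon words of length at least $2$ begin with ${\tt 10}$~\cite[Section~3]{CPS}, hence $s={\tt 1}$. Moreover, $q\ne\varepsilon$ since $uu$ is not Nyldon. This leaves $u={\tt 10}$ and $u={\tt 10010}$. In the first case $quu=p{\tt 0}$, and in the second one $quu$ has the Nyldon factorization $({\tt 1001},{\tt 10010},{\tt 10010})$. Neither word is Nyldon, so $p$ is forbidden.
\end{proof}

\begin{proposition}
Let $a={\tt 10010}$ and $b={\tt 1001}$. The word $p=abbabaa$, of length $32$, is a prefix of a Nyldon word but is not a sesquipower of a Nyldon word.
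\end{proposition}

\begin{proof}
Put $c=a{\tt 100}$, and observe that $a=b{\tt 0}$ and $c{\tt 100}=aa{\tt 0}=ab{\tt 00}$. The words $a$ and $b$ are Nyldon, with standard factorizations $({\tt 100},{\tt 10})$ and $({\tt 100},{\tt 1})$. Successive applications of Lemma~\ref{lem:hall} show that the pairs
\begin{gather*}
(a,b),\quad(ab,b),\quad(abb,ab),\quad(a,{\tt 100}),\quad(c,{\tt 100}),\quad(abbab,aa{\tt 0}),\\
(ab,a),\quad(ab,c),\quad(aba,a)
\end{gather*}
are standard factorizations of Nyldon words. In particular, $p{\tt 0}$ is Nyldon, and so are $abb$, $aba$, $abc$ and $abaa$.

If $p$ is a sesquipower of $x$, then $p=xy$ where $y$ is both a proper prefix and a suffix of $p$. If $|y|<5$, then $y\in\{\varepsilon,{\tt 10}\}$. Otherwise, $y$ begins with $a$. The only occurrences of $a$ in $p$ are the four displayed in $abbabaa$, so $y$ is one of $a$, $aa$ and $abaa$. The last two begin with $ab{\tt 0}$ and $abb{\tt 0}$ respectively, and these are not prefixes of $p$. Hence $y\in\{\varepsilon,{\tt 10},a\}$, and $x$ is one of
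\[
abb\cdot abaa,\qquad abb\cdot abc,\qquad abb\cdot aba.
\]
In each product, both factors are Nyldon and the first is a prefix of the second. Consequently, $x$ is not Nyldon.
\end{proof}

\end{document}
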